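\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\large Occupation time fluctuations of particle systems:\\
necessary and sufficient conditions on the initial state}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Occupation time fluctuation limits of systems of $\alpha$-stable particles, with or without critical branching, are known for Poisson and some other infinitely divisible initial states. On the line they are also known for the quasi-homogeneous states of Bojdecki, Gorostiza and Talarczyk, under a third moment assumption. We give necessary and sufficient conditions on the initial state for the limit to exist in $\R^d$, with functional convergence and for any critical branching law of finite variance. For an arbitrary deterministic configuration the limit exists if and only if the number of particles in a large centered ball, divided by its volume, converges. For a quasi-homogeneous state of finite intensity it exists if and only if the centered sums of the numbers of particles per cell converge in law under an explicit norming. Consequently a second moment always suffices, and a moment of order $4/3$ suffices when there is branching. At the critical tail a stable process is added to the Gaussian limit. We also give a criterion for random initial states with spatial dependence.
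\end{abstract}

\section{Introduction}

Consider particles in $\R^d$ which start from the atoms of a point measure $\nu$, perform independent spherically symmetric $\alpha$-stable motions, $0<\alpha\le2$, and possibly undergo critical branching. Let $N_t$ be the counting measure of the population at time $t$. The occupation time fluctuation process is
\begin{equation}\label{XT}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-EN_s)\,ds,\qquad t\ge0,
\end{equation}
where $F_T$ is a norming. One looks for its limit as $T\to\infty$, as a process in $\cS'(\R^d)$. For homogeneous Poisson $\nu$, Bojdecki, Gorostiza and Talarczyk \cite{BGT1,BGT2} found the following limits, up to constants ($\lambda$ is Lebesgue measure).

Without branching: $\lambda$ times a fractional Brownian motion for $d<\alpha$, $\lambda$ times a Brownian motion for $d=\alpha$, and an $\cS'(\R^d)$-valued Wiener process for $d>\alpha$.

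With binary branching: $\lambda$ times a sub-fractional Brownian motion for $\alpha<d<2\alpha$, $\lambda$ times a Brownian motion for $d=2\alpha$, and an $\cS'(\R^d)$-valued Wiener process for $d>2\alpha$.

Mi\l o\'s extended the branching results to offspring laws of finite variance and to the equilibrium initial state \cite{Mi1,Mi2}. For $d\ge2\alpha$ his proof of functional convergence uses a fourth moment of the offspring law, and he left open whether it is needed. In \cite{Mi3} he treated a class of infinitely divisible initial states for $\alpha<d<2\alpha$.

The work closest to ours is \cite{BGT}, where infinite divisibility was dropped. There $d=1$, the restrictions of $\nu$ to the intervals $[j,j+1)$ are independent, and the numbers of particles in these intervals are copies of a variable $\theta$ with $E\theta^3<\infty$. Theorems 2.2 and 2.4 of \cite{BGT} give convergence of finite-dimensional distributions (we use the numbering of the arXiv version). The limits are those of the Poisson case, except without branching for $\alpha>1$, where $\Var\theta$ enters. Tightness is proved there only in the two long-range dependent cases. The authors expected that a second moment would be enough, and that the results would hold in the functional sense and in $\R^d$.

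Our aim is to determine exactly when $X_T$ converges. We prove three theorems.

Theorem \ref{th:det} concerns an arbitrary deterministic $\nu$. It says that $X_T$ converges if and only if $\nu(B_R)/\lambda(B_R)$ has a finite limit, where $B_R$ is the ball of radius $R$ about the origin. No local regularity and no homogeneity in direction are needed. In particular the limit theorem holds for almost every realization of every stationary point process of finite intensity.

Theorem \ref{th:ran} concerns random $\nu$ with any kind of spatial dependence, subject to a bound on the fluctuations of the number of points in a ball. It says that $X_T$ converges if and only if the radial linear statistics of $\nu$ do, and it identifies the limit.

Theorem \ref{th:qh} settles the quasi-homogeneous case, assuming only $E\theta<\infty$. It confirms the expectations of \cite{BGT}, and it shows that the second moment is the right condition in just one case. In the others we find the exact tail of $\theta$ at which the initial state ceases to be forgotten, and the new limits which occur there.

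All convergences are functional and use only the variance of the offspring law. This also answers the question in \cite{Mi2}.

From \cite{BGT} we take the idea of applying the central limit theorem to independent families of particles. In place of third moment estimates we prove a Lindeberg bound for a single family, uniformly in its starting point. Tightness comes from monotonicity of occupation times, by an argument familiar from empirical processes (\cite[Section 10]{P}, \cite[Section 2.11]{VW}). The necessity proofs use Wiener's Tauberian theorem. The role of ball averages is analogous to their role in the stabilization criterion for the heat equation \cite{RE}.

Separating the dynamical noise from the initial noise is a standard device; see \cite{S} for currents of independent walks. The effect of correlated and hyperuniform initial states on variances in one-dimensional diffusive systems is computed in \cite{BJC,BMR}. Other related papers deal with branching random walks \cite{BZ}, inhomogeneous Poisson states \cite{BGT3}, density processes for quasi-homogeneous states with $E\theta^3<\infty$ \cite{BT}, and rates of normal approximation for Poisson systems without branching \cite{JM}.

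\medskip
We use the following notation.

$\cS$, $\cS'$: the Schwartz space on $\R^d$ and its dual; $\la\mu,f\ra=\int f\,d\mu$ and $\lambda(f)=\int f\,dx$.

$B_r=\{x:|x|\le r\}$, and $Q_j=j+[0,1)^d$ for $j\in\Z^d$.

$p_t$: the density with Fourier transform $e^{-t|z|^\alpha}$; $g_t=\int_0^tp_u\,du$; $\kappa=d/\alpha$.

$\cT_t\varphi=p_t*\varphi$, $U_t\varphi=g_t*\varphi$, and $G\varphi=\int_0^\infty\cT_t\varphi\,dt$ for $d>\alpha$.

$\Rightarrow_c$: convergence in law in $C([0,\tau],\cS')$ for every $\tau>0$.

\noindent The letters $c,C$ stand for constants which may change from line to line.

The theorems are stated and discussed in Section 2 and proved in Section 3.

\section{Results}

A {\it configuration} is a locally finite counting measure on $\R^d$; multiple points are allowed. Given the initial configuration $\nu$, the particles move independently with transition density $p_t$. At rate $V\ge0$ each particle is replaced, at its position, by a random number of offspring with mean $1$ and variance $\sigma^2<\infty$. Put $b=V\sigma^2$. Thus $b=0$ means no branching, and $b=V$ for binary branching. When $b>0$ we assume $d>\alpha$, as in \cite[Theorem 2.4]{BGT}. So that \eqref{XT} makes sense, we always assume that $E\la\nu,U_t|\varphi|\ra<\infty$ for $t>0$, $\varphi\in\cS$.

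Let $\beta$ be a standard Brownian motion. Let $\zeta^H$ be the sub-fractional Brownian motion \cite{BGT0}, and let $\vartheta^H$ be the process introduced in \cite{BGT}. For $1/2<H<1$ these are centered Gaussian processes with
\[
E\zeta^H_s\zeta^H_t=s^{2H}+t^{2H}-\tfrac12\big((s+t)^{2H}+|s-t|^{2H}\big),\qquad
E\vartheta^H_s\vartheta^H_t=\tfrac12\big((s+t)^{2H}-s^{2H}-t^{2H}\big).
\]
The table defines, in five cases, the norming $F_T$, its index $H$, a process $X$ and an exponent $\gamma$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l|c|c|c|c|c}
 & & F_T&H&X&K^2&\gamma\\ \hline
\rm(I)&b=0,\ d<\alpha&T^H&1-\frac\kappa2&K\lambda\zeta^H&\frac{2p_1(0)}{(1-\kappa)(2-\kappa)}&2\\
\rm(II)&b=0,\ d=\alpha&\sqrt{T\log T}&\frac12&K\lambda\beta&2p_1(0)&2\\
\rm(III)&b>0,\ \alpha<d<2\alpha&T^H&\frac{3-\kappa}2&K\lambda\zeta^H&\frac{b\,p_1(0)}{(\kappa-1)(2-\kappa)(3-\kappa)}&\frac{2d}{d+\alpha}\\
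\rm(IV)&b>0,\ d=2\alpha&\sqrt{T\log T}&\frac12&K\lambda\beta&b\,p_1(0)&\frac43\\
\rm(V)&b=0,\ d>\alpha\ \text{ or }\ b>0,\ d>2\alpha&\sqrt T&\frac12&\text{see \eqref{wiener}}& &\frac{2d}{2d-\alpha}
\end{array}
\]
In case (V), $X$ is the $\cS'$-valued Wiener process with
\begin{equation}\label{wiener}
E\la X(t),\varphi\ra\la X(s),\psi\ra=(s\wedge t)\int_{\R^d}\big(2\varphi\,G\psi+b\,G\varphi\,G\psi\big)\,dx .
\end{equation}

We consider a strong and a weak form of convergence as $T\to\infty$:
\begin{itemize}
\item[(C)] $X_T$ converges in law in $C([0,\tau],\cS')$ for every $\tau>0$;
\item[(F)] the finite-dimensional distributions of $\la X_T,\varphi\ra$ converge for at least one $\varphi\in\cS$ with $\varphi\ge0$, $\varphi\not\equiv0$.
\end{itemize}
Neither condition prescribes the limit, and (C) implies (F). We say that a measure $\nu$ {\it has density} $\rho\in[0,\infty)$ if $\nu(B_R)/\lambda(B_R)\to\rho$ as $R\to\infty$.

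\begin{theorem}\label{th:det}
Let $\nu$ be a deterministic configuration. In each of the cases (I)--(V):

(a) if $\nu$ has density $\rho$, then $X_T\Rightarrow_c\sqrt\rho\,X$;

(b) if (F) holds, then $\nu$ has a density.

\noindent Hence (C), (F) and the existence of a density are equivalent.
\end{theorem}

\begin{remark}{\rm
(a) Only the distances of the particles from the origin matter. For $d=1$ the configuration $\sum_{k\ge1}4k\,\delta_{k^2}$ gives the same limit as $\sum_{j\in\Z}\delta_j$, and in $\R^d$ all the particles may start on one half-line. On the other hand, put one or two particles at each integer $j\neq0$ according to the parity of $\lfloor\log_2|j|\rfloor$. Then there is no limit.

(b) Let $\nu$ be random, with law invariant under $\Z^d$-shifts and $E\nu(Q_0)<\infty$. By the multiparameter ergodic theorem almost every realization has a density. So part (a) holds conditionally on $\nu$, with centering by $E(N_s\,|\,\nu)$. No mixing and no further moments are required.

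(c) For $d=1$, case (I) gives $K^2=\Gamma(2-2H)/(\pi\alpha H(2H-1))$. This agrees with formulas (3.20), (3.21) of \cite{BGT}. The value of $K_1^2$ printed in Theorem 2.2(a) there has an extra factor $1/2$.
}\end{remark}

For random $\nu$ we write $\bar\nu=\nu-E\nu$ and, for $R\ge2$,
\begin{equation}\label{Xi}
\Lambda(R)=R^{d-\alpha}F_{R^\alpha},\qquad
\Xi_R(f)=\frac1{\Lambda(R)}\int f(x/R)\,\bar\nu(dx).
\end{equation}
Thus $\Lambda(R)=R^{d/\gamma}$ in cases (I), (III), (V), and $\Lambda(R)=R^{d/\gamma}\sqrt{\alpha\log R}$ in cases (II), (IV). Note that $1<\gamma\le2$. Let
\[
D(R)=\sup_{y\in\R^d}E|\bar\nu(y+B_R)|,\qquad R>0.
\]

\begin{theorem}\label{th:ran}
Let $\nu$ be a random configuration such that $E\nu$ has density $\rho$, $\sup_yE\nu(y+B_1)<\infty$, and $D(R)=O(\Lambda(R))$ as $R\to\infty$.

(a) Each of (C), (F) is equivalent to the condition
\begin{equation}\label{radial}
\Xi_R(f)\ \text{converges in law as $R\to\infty$, for every radial } f\in C_c^\infty(\R^d).
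\end{equation}

(b) If \eqref{radial} holds, then the finite-dimensional distributions of $(\Xi_R(p_u))_{u>0}$ converge to those of a measurable process $(\xi_u)_{u>0}$, and
\begin{equation}\label{limit}
X_T\Rightarrow_c\sqrt\rho\,X+\lambda Z,\qquad Z(t)=\int_0^t\xi_u\,du,
\end{equation}
with $Z$ independent of $X$.

(c) $X_T\Rightarrow_c\sqrt\rho\,X$ if and only if \eqref{radial} holds with all limits equal to $0$. This is so whenever $D(R)=o(\Lambda(R))$.
\end{theorem}

\begin{remark}{\rm
(a) Let $\nu$ be stationary under $\R^d$-shifts. If $\Var\nu(B_R)=O(R^d)$, then part (c) applies in cases (II)--(V). If $\nu$ is hyperuniform, that is, $\Var\nu(B_R)=o(R^d)$, it applies in case (I) too, and the limit is sub-fractional.

(b) The equilibrium state of the branching system is the limit in law of $N_t$ for the Poisson system of intensity $\lambda$, and it has intensity $\lambda$ \cite{GW}. For the Poisson system, $\Var\la N_t,f\ra=\lambda(f^2)+b\int_0^t\lambda(f\cT_{2u}f)\,du$. By Fatou's lemma the equilibrium state satisfies $D(R)=O(R^{(d+\alpha)/2})$, which is $o(\Lambda(R))$ for $d\ge2\alpha$. So the fourth moment assumption in Theorems 2.1 and 2.2 of \cite{Mi2} can be removed, for both initial states considered there.
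}\end{remark}

Let $\cM_d$ be the class of random configurations whose restrictions to the cubes $Q_j$ are independent, and for which the variables $\theta_j=\nu(Q_j)$ are copies of a variable $\theta$ with $E\theta<\infty$. The positions within the cubes are arbitrary. The class studied in \cite{BGT} is $\cM_1$ with the restriction $E\theta^3<\infty$. Let $S_n$ denote a sum of $n$ independent copies of $\theta-E\theta$.

\begin{theorem}\label{th:qh}
Let $\nu\in\cM_d$.

(a) Each of (C), (F) holds if and only if $S_n/\Lambda(n^{1/d})$ converges in law. Explicitly, in case (I) the condition is $E\theta^2<\infty$, and in the other cases it is the existence of the finite limit
\[
c_\theta=\begin{cases}
\lim_{x\to\infty}(\log x)^{-1}E[\theta^2;\theta\le x]&\text{in case (II)},\\
\lim_{x\to\infty}x^{\gamma}P(\theta>x)&\text{in cases (III), (V)},\\
\lim_{x\to\infty}x^{4/3}(\log x)^{-2/3}P(\theta>x)&\text{in case (IV)}.
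\end{cases}
\]

(b) If $S_n/\Lambda(n^{1/d})$ converges in law to $\eta$, then
\begin{equation}\label{limitqh}
X_T\Rightarrow_c\sqrt{E\theta}\,X+\lambda Z,\qquad Z(t)=\int_0^t\int_{\R^d}p_u(x)\,M(dx)\,du .
\end{equation}
Here $M$ is an independently scattered $\gamma$-stable random measure, independent of $X$, with $M(A)$ distributed as $\lambda(A)^{1/\gamma}\eta$.

(c) In case (I) the limit is $K\lambda(\sqrt{E\theta}\,\zeta^H+\sqrt{\Var\theta}\,\vartheta^H)$, with $\zeta^H$ and $\vartheta^H$ independent. In cases (II)--(V), $X_T\Rightarrow_c\sqrt{E\theta}\,X$ if and only if $c_\theta=0$.
\end{theorem}

\begin{remark}{\rm
(a) The conclusions of Theorems 2.2 and 2.4 of \cite{BGT} therefore hold in $\R^d$, in the functional sense, as soon as $E\theta^\gamma<\infty$. For branching systems $\gamma\le4/3$.

(b) In cases (III)--(V) with $0<c_\theta<\infty$ the limit is not Gaussian, although the branching has finite variance. So neither branching nor high dimension erases every quasi-homogeneous initial state of finite intensity.

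(c) We do not treat branching with $d\le\alpha$ or with infinite variance.
}\end{remark}

\section{Proofs}

Throughout this section $R=T^{1/\alpha}\ge2$, and $\varphi_R(x)=R^d\varphi(Rx)$.

\subsection{Auxiliary facts on the stable density}

By self-similarity,
\begin{equation}\label{scale}
\cT_{Tu}\varphi(Rx)=R^{-d}\,p_u*\varphi_R(x),\qquad U_{Tt}\varphi(Rx)=T^{1-\kappa}\,g_t*\varphi_R(x).
\end{equation}
Let $\phi(x)=(1+|x|)^{-d-1}$, and let $\cC$ be the set of continuous $\varphi$ with $0\le\varphi\le C\phi$ for some $C$. The positive and negative parts of a Schwartz function belong to $\cC$. For $\varphi\in\cC$,
\begin{equation}\label{sup}
\|\cT_s\varphi\|_\infty\le C(1+s)^{-\kappa},\qquad \lim_{s\to\infty}s^\kappa\cT_s\varphi(y)=p_1(0)\lambda(\varphi).
\end{equation}
If $\kappa<1$, then $g_t$ is bounded and uniformly continuous. If $\kappa<2$, $\kappa\ne1$, then
\begin{equation}\label{gg}
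\lambda(g_tg_s)=p_1(0)\,\frac{(t+s)^{2-\kappa}-t^{2-\kappa}-s^{2-\kappa}}{(1-\kappa)(2-\kappa)} .
\end{equation}

We need a bound for the density of the stable bridge:
\begin{equation}\label{bridge}
p_u(x)p_v(y)\le C(u\wedge v)^{-\kappa}p_{u+v}(x+y).
\end{equation}
For $\alpha=2$ it holds because the bridge is Gaussian, with variance $2uv/(u+v)\ge u\wedge v$ in each coordinate. For $\alpha<2$ we have $p_t(x)\asymp t^{-\kappa}\wedge t|x|^{-d-\alpha}$ \cite{BG}. Hence $p_u(x)\wedge p_v(y)$ is bounded both by $C(u+v)^{-\kappa}$ and by $C(u+v)|x+y|^{-d-\alpha}$, and so by $Cp_{u+v}(x+y)$. This is the 3P inequality of \cite{BJ}. Since $p_u(x)\vee p_v(y)\le C(u\wedge v)^{-\kappa}$, \eqref{bridge} follows.

Call $f\ge0$ {\it symmetric decreasing} (s.d.) if it is a non-increasing function of $|x|$. The functions $\phi$, $p_t$, $g_t$ are s.d., and so are sums, products and convolutions of s.d.\ functions. For s.d.\ $f$,
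\begin{equation}\label{sd1}
f(x)\le\lambda(f)/\lambda(B_{|x|}).
\end{equation}
Suppose that a measure $\mu$ satisfies
\begin{equation}\label{growth}
\mu(B_r)\le C_0\lambda(B_r),\qquad r>0.
\end{equation}
The level sets of an s.d.\ function are centered balls, so integration over the levels gives
\begin{equation}\label{sd2}
\la\mu,f\ra\le C_0\lambda(f)\qquad\text{for s.d. } f.
\end{equation}

\begin{lemma}\label{l:transfer}
Let $\mu_n,\mu$ satisfy \eqref{growth} with the same $C_0$, and let $\mu_n(B_r)\to\mu(B_r)$ for almost all $r$. Let $f_n\to f$ uniformly, where $f$ is continuous and radial. Assume that $0\le f_n\le\bar f_n$, where the $\bar f_n$ are s.d.\ and converge in $L^1(\R^d)$. Then $\la\mu_n,f_n\ra\to\la\mu,f\ra$.
\end{lemma}

\noindent{\bf Proof.} The images of $\mu_n$ under $x\mapsto|x|$ converge vaguely to that of $\mu$. Hence $\int_{B_r}f_n\,d\mu_n\to\int_{B_r}f\,d\mu$ if $\mu(\partial B_r)=0$. Regard $\bar f_n$ as a function of the radius and apply \eqref{sd2} to $\bar f_n(|x|\vee r)$. This gives
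\[
\int_{|x|>r}f_n\,d\mu_n\le C_0\Big(\lambda(B_r)\bar f_n(r)+\int_{|x|>r}\bar f_n\,dx\Big)\le C\int_{|x|>r/2}\bar f_n\,dx,
\]
which tends to $0$ as $r\to\infty$, uniformly in $n$. \fin

\begin{lemma}\label{l:wiener}
(a) The linear span of $\{p_u:u>0\}$ is dense in the space of radial functions in $L^1(\R^d)$.

(b) A rotation invariant measure $\mu$ satisfying \eqref{growth} is determined by the function $u\mapsto\la\mu,p_u\ra$.
\end{lemma}

\noindent{\bf Proof.} Wiener's theorem \cite[Theorem 9.5]{Ru}, written multiplicatively, says that the dilates of $k\in L^1((0,\infty),dr/r)$ span a dense subspace if $\int_0^\infty r^zk(r)\,dr/r\neq0$ for all $z\in i\R$. The law $p_1$ is that of $\sqrt{2S}$ times an independent standard normal vector, where $Ee^{-vS}=e^{-v^{\alpha/2}}$. This gives the classical formula
\[
\int_{\R^d}|x|^zp_1(x)\,dx=2^z\,\frac{\Gamma((d+z)/2)\,\Gamma(1-z/\alpha)}{\Gamma(d/2)\,\Gamma(1-z/2)}\neq0,\qquad z\in i\R.
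\]
So the theorem applies to $k_1(r)=r^dp_1(r)$. It also applies to $k_2(r)=-r^{d+1}p_1'(r)$, whose transform is $d+z$ times that of $k_1$. Since $r^dp_u(r)=k_1(u^{-1/\alpha}r)$, we get (a). Part (b) follows from
\[
\la\mu,p_u\ra=\int_0^\infty r^{-d}\mu(B_r)\,k_2(u^{-1/\alpha}r)\,\frac{dr}r,
\]
because $r^{-d}\mu(B_r)$ is bounded. \fin

\subsection{Scheme of proofs}

Let $N^x$ be the system descending from one particle at $x$, and let $L^x_t(\varphi)=\int_0^t\la N^x_s,\varphi\ra\,ds$. We recall three standard formulas for $\varphi,\psi\in\cC$ (see \cite[Section 3.1]{Mi2} and \cite[Section 3.5]{BGT}). The function $v_t(x)=1-Ee^{-L_t^x(\varphi)}$ satisfies
\begin{equation}\label{nonlin}
v_t=\int_0^t\cT_{t-u}\big[\varphi(1-v_u)-\Psi(v_u)\big]\,du .
\end{equation}
Here $\Psi(v)=V(\mathsf f(1-v)-1+v)$ and $\mathsf f$ is the offspring generating function, so $\Psi(v)=\frac b2v^2(1+o(1))$ as $v\downarrow0$. The first two moments are $EL^x_t(\varphi)=U_t\varphi(x)$ and
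\begin{equation}\label{mom}
EL^x_t(\varphi)L^x_s(\psi)=\int_0^{t\wedge s}\cT_u\big[\varphi\,U_{s-u}\psi+\psi\,U_{t-u}\varphi+b\,U_{t-u}\varphi\,U_{s-u}\psi\big](x)\,du .
\end{equation}

For deterministic $\nu=\sum_i\delta_{x_i}$ and $\varphi\in\cC$,
\begin{equation}\label{sum}
\la X_T(t),\varphi\ra=\sum_i\big(A_i(t)-EA_i(t)\big),\qquad A_i(t)=F_T^{-1}L^{x_i}_{Tt}(\varphi),
\end{equation}
where the processes $A_i$ are independent and non-decreasing. We will check Lindeberg's condition for this sum and compute the limit of its covariance.

By Mitoma's theorem \cite{Mit}, convergence $\Rightarrow_c$ follows from convergence of finite-dimensional distributions together with tightness of $\la X_T,\varphi\ra$ in $C[0,\tau]$ for each $\varphi\in\cS$. Tightness is always meant along sequences $T\to\infty$. It will come from the next lemma, a variant of the results on monotone processes in \cite{P,VW}. We include a proof.

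\begin{lemma}\label{l:tight}
For each $T$ let $A_i=A_{T,i}$, $i\ge1$, be independent continuous non-decreasing processes on $[0,\tau]$, with $A_i(0)=0$ and $\sum_iEA_i(\tau)<\infty$. Assume that, as $T\to\infty$,
\[
\sum_iEA_i(t)A_i(s)\to\Sigma(t,s),\qquad \sum_iE\big[A_i(\tau)^2\wedge A_i(\tau)^3\big]\to0,
\]
where $\Sigma$ is continuous. Then the processes $\sum_i(A_i-EA_i)$ are tight in $C[0,\tau]$.
\end{lemma}

\noindent{\bf Proof.} Let $A_i'=A_i1_{\{A_i(\tau)\le1\}}$. The second assumption gives $\sum_iE\|A_i-A_i'\|_\infty\to0$ and $\sum_iEA_i'(\tau)^4\to0$. So it is enough to consider $Y=\sum_i(A_i'-EA_i')$.

Fix $I=[s,t]$ and put $a_i(u)=A_i'(u)-A_i'(s)$ for $u\in I$. Let $W(u)=\sum_i\epsilon_ia_i(u)$ with independent random signs $\epsilon_i$, and let $w(u)=\sum_ia_i(t)a_i(u)$. Conditionally on the $a_i$, monotonicity gives, for $u<u'$,
\[
E_\epsilon|W(u')-W(u)|^4\le3\Big(\sum_i(a_i(u')-a_i(u))^2\Big)^2\le3\,(w(u')-w(u))^2 .
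\]
Chaining along points where $w$ equals $k2^{-n}w(t)$, we obtain
\[
\big(E_\epsilon\sup_I|W|^4\big)^{1/4}\le\sum_{n\ge0}\big(3\cdot2^{-n}w(t)^2\big)^{1/4}=Cw(t)^{1/2}.
\]
By symmetrization and independence,
\[
E\sup_{u\in I}|Y(u)-Y(s)|^4\le CE\Big(\sum_ia_i(t)^2\Big)^2\le C\Big(\sum_iEa_i(t)^2\Big)^2+C\sum_iEA_i'(\tau)^4 .
\]
The upper limit of the right side is at most $C\Sigma(I)^2$, where $\Sigma(I)=\Sigma(t,t)-2\Sigma(t,s)+\Sigma(s,s)$.

Divide $[0,\tau]$ into $n$ equal intervals $I_k$. The increments of $A_i$ are non-negative, so $\sum_k\Sigma(I_k)\le\Sigma(\tau,\tau)$. Hence
\[
\limsup_{T\to\infty}P\Big(\sup_{|u-u'|\le\tau/n}|Y(u)-Y(u')|>3\eps\Big)\le C\eps^{-4}\,\Sigma(\tau,\tau)\max_k\Sigma(I_k),
\]
which tends to $0$ as $n\to\infty$. \fin

For random $\nu$ we write $X_T=Y_T+Z_T$, where $Y_T$ is given by \eqref{XT} with $E(N_s\,|\,\nu)$ in place of $EN_s$. By \eqref{Xi} and \eqref{scale},
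\begin{equation}\label{ZT}
\la Z_T(t),\varphi\ra=\frac1{F_T}\int_0^{Tt}\la\bar\nu,\cT_s\varphi\ra\,ds=\int_0^t\Xi_R(p_u*\varphi_R)\,du .
\end{equation}
Suppose that $\nu$ has almost surely a non-random density $\rho$. By Theorem \ref{th:det}(a), the conditional law of $Y_T$ given $\nu$ converges almost surely to the law of $\sqrt\rho X$. Since $Z_T$ is a function of $\nu$, for any finite linear combination $\Phi(X)=\sum_k\la X(t_k),\varphi_k\ra$ we get
\begin{equation}\label{factor}
Ee^{i\Phi(X_T)}-Ee^{i\Phi(\sqrt\rho X)}\,Ee^{i\Phi(Z_T)}\to0 .
\end{equation}
The Gaussian factor does not vanish. By L\'evy's continuity theorem, the finite-dimensional distributions of $\la X_T,\varphi\ra$ converge if and only if those of $\la Z_T,\varphi\ra$ do. Moreover $\la Y_T,\varphi\ra$ is tight, so $Z_T\Rightarrow_c\lambda Z$ implies $X_T\Rightarrow_c\sqrt\rho X+\lambda Z$ with independent terms. Theorems \ref{th:ran} and \ref{th:qh} are thus reduced to the study of $Z_T$.

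\subsection{Proof of Theorem \ref{th:det}(a)}\label{s:suff}

The density of $\nu$, the properties (C), (F) and the law of $X$ are unaffected by translations. So in both parts of the theorem we may assume that $\nu(\{0\})=0$. Define
\[
\mu_T(A)=R^{-d}\nu(RA).
\]
For later use we work under the following hypothesis, with $T\to\infty$ along a sequence:
\begin{itemize}
\item[(H)] the $\mu_T$ satisfy \eqref{growth} with a common $C_0$, and $\mu_T(B_r)\to\mu(B_r)$ for almost all $r$, where $\mu$ is rotation invariant.
\end{itemize}
If $\nu$ has density $\rho$, then (H) holds with $\mu=\rho\lambda$, because $\nu$ vanishes near the origin.

\medskip\noindent{\it Step 1. A uniform Lindeberg bound.} Put $\omega(y)=y^2\wedge|y|^3$. We show that for $\varphi\in\cC$ and $\tau>0$ there are numbers $\eps_T\to0$ such that
\begin{equation}\label{lind}
E\omega(A)+\omega(EA)\le\eps_T\,EA^2\qquad\text{for }A=F_T^{-1}L^x_t(\varphi),\quad x\in\R^d,\ t\le T\tau .
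\end{equation}

Let $w=2\varphi+b\,U_t\varphi$. By \eqref{mom},
\[
EL^x_t(\varphi)^2\le\int_0^t\cT_u[w\,U_{t-u}\varphi](x)\,du
=\int_0^t\!\!\int p_r(x-z)\varphi(z)\Big(\int_0^r\!\!\int\pi(y)w(y)\,dy\,du\Big)dz\,dr,
\]
where $\pi(y)=p_u(x-y)p_{r-u}(y-z)/p_r(x-z)$. This is a probability density, and by \eqref{bridge} it is bounded by $C(u\wedge(r-u))^{-\kappa}$. Together with \eqref{sup} this gives
\[
\int\pi\,\cT_s\varphi\,dy\le\|\cT_s\varphi\|_\infty\wedge\big(\|\pi\|_\infty\lambda(\varphi)\big)\le C\big(1+s+u\wedge(r-u)\big)^{-\kappa},\qquad s\ge0 .
\]
Therefore $EL^x_t(\varphi)^2\le C\ell(t)\,EL_t^x(\varphi)$, where
\[
\ell(t)=\int_0^t(1+u)^{-\kappa}du+b\int_0^t\!\!\int_0^t(1+u+s)^{-\kappa}ds\,du .
\]
In cases (I)--(V), $\ell(t)$ is of order $t^{1-\kappa}$, $\log t$, $t^{2-\kappa}$, $\log t$ and $1$, respectively. In each case $\delta_T:=C\ell(T\tau)/F_T\to0$, and $EA^2\le\delta_TEA$.

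Put $m_t(x)=EA$ and $v_t(x)=1-Ee^{-A}$. From $(EA)^2\le EA^2$ and $y-y^2/2\le1-e^{-y}\le y$ we get
\[
(1-\delta_T)\,m_t\le v_t\le m_t\le\delta_T,\qquad t\le T\tau .
\]
Now use \eqref{nonlin} and \eqref{mom} with $\varphi/F_T$ in place of $\varphi$. For some $\delta_T'\to0$ not depending on $x,t$,
\begin{align*}
E[e^{-A}-1+A]=m_t(x)-v_t(x)&=\int_0^t\cT_{t-u}\big[F_T^{-1}\varphi\,v_u+\Psi(v_u)\big](x)\,du\\
&\ge(1-\delta_T')\int_0^t\cT_{t-u}\big[F_T^{-1}\varphi\,m_u+\tfrac b2m_u^2\big](x)\,du=\tfrac12(1-\delta_T')EA^2 .
\end{align*}
Since $y^2/2-(e^{-y}-1+y)\ge c\,\omega(y)$ for $y\ge0$, it follows that $E\omega(A)\le C\delta_T'EA^2$. Also $\omega(EA)\le(EA)^3\le\delta_TEA^2$. This proves \eqref{lind}.

\medskip\noindent{\it Step 2. Second moments of one family.} Fix $\varphi,\psi\in\cC$. For $t,s>0$ let $q_T^{t,s}$ be the image under $y\mapsto y/R$ of the measure
\begin{equation}\label{qT}
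\frac T{F_T^2}\big(\varphi\,U_{Ts}\psi+\psi\,U_{Tt}\varphi+b\,U_{Tt}\varphi\,U_{Ts}\psi\big)(y)\,dy .
\end{equation}
Then \eqref{mom} becomes
\begin{equation}\label{mom2}
\frac{R^d}{F_T^2}\,EL^{Rx}_{Tt}(\varphi)L^{Rx}_{Ts}(\psi)=\int_0^{t\wedge s}p_u*q_T^{t-u,s-u}(x)\,du .
\end{equation}
We claim that $q_T^{t,s}$ converges weakly to the finite rotation invariant measure
\begin{equation}\label{q}
q^{t,s}=\begin{cases}
\lambda(\varphi)\lambda(\psi)\,(g_t(0)+g_s(0))\,\delta_0&\text{in case (I)},\\
K^2\lambda(\varphi)\lambda(\psi)\,\delta_0&\text{in cases (II), (IV)},\\
b\,\lambda(\varphi)\lambda(\psi)\,g_t(y)g_s(y)\,dy&\text{in case (III)},\\
\lambda(2\varphi\,G\psi+b\,G\varphi\,G\psi)\,\delta_0&\text{in case (V)}.
\end{cases}
\end{equation}

In cases (I) and (II), \eqref{sup} shows that $TF_T^{-2}U_{Ts}\psi$ converges pointwise and boundedly, to $g_s(0)\lambda(\psi)$ and to $p_1(0)\lambda(\psi)$ respectively. In case (V) the density in \eqref{qT} increases to $\varphi G\psi+\psi G\varphi+bG\varphi G\psi$, which is integrable by \eqref{sup} and the semigroup property. So in these three cases the density converges in $L^1$, and the rescaling concentrates its mass at $0$.

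In cases (III) and (IV) the first two terms of \eqref{qT} have mass $O(T/F_T^2)\to0$. By \eqref{scale}, the image of the third term has density
\begin{equation}\label{third}
b\,T^{3-\kappa}F_T^{-2}\,(g_t*\varphi_R)(g_s*\psi_R).
\end{equation}
In case (III) we have $T^{3-\kappa}=F_T^2$ and $g_t*\varphi_R\to\lambda(\varphi)g_t$ in $L^2$, which gives \eqref{q}. In case (IV) we have $T^{3-\kappa}F_T^{-2}=1/\log T$. By \eqref{sd1} applied to $g_t*\phi_R$, the integral of \eqref{third} outside any fixed ball $B_r$ is $O(1/\log T)$. Its total integral is
\[
\frac b{\log T}\int_0^{Tt}\!\!\int_0^{Ts}\lambda(\varphi\cT_{u+u'}\psi)\,du'du .
\]
The double integral lies between the integrals of $v\,\lambda(\varphi\cT_v\psi)$ over $[0,T(t\wedge s)]$ and over $[0,T(t+s)]$. By \eqref{sup} both are asymptotic to $p_1(0)\lambda(\varphi)\lambda(\psi)\log T$. This proves \eqref{q}.

Since $p_u$ is bounded and Lipschitz, $p_u*q_T^{t,s}\to p_u*q^{t,s}$ uniformly. By Scheff\'e's lemma the convergence also holds in $L^1$. Let $\bar q_T^{t,s}$ be the measure $q_T^{t,s}$ with $\varphi,\psi$ replaced by a common majorant $C\phi$. Then $p_u*q_T^{t,s}\le p_u*\bar q_T^{t,s}$, the latter function is s.d., and for large $T$,
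\begin{equation}\label{mass}
\lambda\big(p_u*\bar q_T^{t-u,s-u}\big)\le\bar q_T^{t,s}(\R^d)\le C,\qquad 0<u<t\wedge s .
\end{equation}

\medskip\noindent{\it Step 3. Covariances.} Assume (H) and integrate \eqref{mom2} with respect to $\mu_T$. Lemma \ref{l:transfer} applies for each fixed $u$, and \eqref{sd2}, \eqref{mass} justify dominated convergence in $u$. We obtain
\begin{equation}\label{Sigma}
\frac1{F_T^2}\sum_iEL^{x_i}_{Tt}(\varphi)L^{x_i}_{Ts}(\psi)\to\Sigma_\mu(t,s):=\int_0^{t\wedge s}\la\mu,p_u*q^{t-u,s-u}\ra\,du .
\end{equation}
The corresponding sum of products of means is
\[
F_T^{-2}\la\nu,U_{Tt}\varphi\,U_{Ts}\psi\ra=T^{2-\kappa}F_T^{-2}\la\mu_T,(g_t*\varphi_R)(g_s*\psi_R)\ra .
\]
In case (I), $T^{2-\kappa}=F_T^2$, and $g_t*\varphi_R\to\lambda(\varphi)g_t$ uniformly and in $L^1$. So this sum tends to $\lambda(\varphi)\lambda(\psi)\la\mu,g_tg_s\ra$ by Lemma \ref{l:transfer}. In the other cases, by \eqref{sd2} and \eqref{sup}, it is at most
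\[
CF_T^{-2}\int_0^{Tt}\!\!\int_0^{Ts}(1+u+u')^{-\kappa}du'du .
\]
This tends to $0$, since the integral is $O(T)$ for $\kappa=1$ and $o(T)$ for $\kappa>1$. Thus
\begin{equation}\label{cov}
E\la X_T(t),\varphi\ra\la X_T(s),\psi\ra\to
\begin{cases}\Sigma_\mu(t,s)-\lambda(\varphi)\lambda(\psi)\la\mu,g_tg_s\ra&\text{in case (I)},\\
\Sigma_\mu(t,s)&\text{otherwise}.\end{cases}
\end{equation}

\medskip\noindent{\it Step 4. Conclusion.} Let $\varphi_k\in\cC$, $z_k\in\R$ and $t_k\le\tau$. By \eqref{sum}, $\sum_kz_k\la X_T(t_k),\varphi_k\ra$ is a sum of independent centered variables $\chi_i$. They satisfy $|\chi_i|\le C(\bar A_i+E\bar A_i)$, where $\bar A_i=F_T^{-1}L^{x_i}_{T\tau}(\phi)$. By \eqref{lind} and \eqref{Sigma},
\[
\sum_iE\omega(\chi_i)\le C\eps_T\sum_iE\bar A_i^2\to0,
\]
which implies Lindeberg's condition. Hence, under (H), the finite-dimensional distributions of $X_T$ converge to centered Gaussian laws with covariance \eqref{cov}, extended to $\cS$ by bilinearity.

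For $\mu=\rho\lambda$ we have $\Sigma_\mu(t,s)=\rho\int_0^{t\wedge s}q^{t-u,s-u}(\R^d)\,du$, a continuous function. Integrating with the help of \eqref{gg} and $g_t(0)=p_1(0)t^{1-\kappa}/(1-\kappa)$ (for $\kappa<1$), we find that \eqref{cov} is the covariance of $\sqrt\rho X$. Finally, \eqref{lind} and \eqref{Sigma} verify the assumptions of Lemma \ref{l:tight}. So $\la X_T,\varphi\ra$ is tight for $\varphi\in\cC$, and hence for $\varphi\in\cS$. \fin

\subsection{Proof of Theorem \ref{th:det}(b)}

Let $\varphi$ be as in (F) and take $\psi=\varphi$. Steps 1 and 2 of Subsection \ref{s:suff} do not involve $\nu$, so we may use them.

\medskip\noindent{\it Step 1. The growth bound.} For $1\le|x|\le2$ let $A^x=F_T^{-1}L_T^{Rx}(\varphi)$. On this annulus the integrand in \eqref{mom2} is bounded uniformly in $u$ and $T$, by \eqref{sd1} and \eqref{mass}. For each $u$ it converges uniformly in $x$. Hence, uniformly on the annulus,
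\[
R^dE(A^x)^2\to\int_0^1p_u*q^{1-u,1-u}(x)\,du,
\]
and the limit is continuous and strictly positive. Next,
\[
R^d(EA^x)^2=T^{2-\kappa}F_T^{-2}\,(g_1*\varphi_R(x))^2 .
\]
In cases (II)--(V) this tends to $0$ uniformly on the annulus, by \eqref{sd1}. In case (I) it tends uniformly to $\lambda(\varphi)^2g_1(x)^2$, and so
\[
R^d\Var A^x\to2\lambda(\varphi)^2\int_0^1\!\!\int_u^1p_u(x)\big(p_{v-u}(0)-p_v(x)\big)\,dv\,du>0 .
\]
In all cases, then, $cR^{-d}\le\Var A^x\le E(A^x)^2\le CR^{-d}$ on the annulus for large $T$.

For fixed $z\ne0$, Taylor's formula and \eqref{lind} give, uniformly on the annulus,
\[
\Big|Ee^{iz(A^x-EA^x)}-1+\tfrac{z^2}2\Var A^x\Big|\le E\omega\big(z(A^x-EA^x)\big)=o(R^{-d}).
\]
So $|Ee^{izA^x}|\le1-cz^2R^{-d}$ for large $T$. By independence in \eqref{sum},
\[
\big|Ee^{iz\la X_T(1),\varphi\ra}\big|\le\exp\big\{-cz^2R^{-d}\,\nu(B_{2R}\setminus B_R)\big\}.
\]
By (F), the left side has a positive limit if $z$ is small. Hence $\nu(B_{2R}\setminus B_R)\le CR^d$ for all large $R$. Summing over dyadic annuli, and recalling that $\nu$ vanishes near $0$, we see that $\nu$ and all the $\mu_T$ satisfy \eqref{growth} with a common $C_0$.

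\medskip\noindent{\it Step 2. Uniqueness of limit points.} By Helly's theorem, every sequence $T\to\infty$ has a subsequence along which (H) holds with some $\mu$. By Subsection \ref{s:suff}, the limit in (F) is then Gaussian with covariance \eqref{cov}. So this covariance is the same for all such $\mu$.

Let $h(u)=\la\mu,p_u\ra$. This function is bounded by \eqref{sd2} and continuous on $(0,\infty)$ by Lemma \ref{l:transfer}. Let $\Delta(t,\eps)$ be the variance of the increment of the limit process over $[t,t+\eps]$. We claim that
\begin{equation}\label{local}
\lim_{\eps\downarrow0}\eps^{-2H}\Delta(t,\eps)=c\,h(t),\qquad t>0,
\end{equation}
with $c>0$ independent of $\mu$.

In cases (II), (IV) and (V), $\Delta(t,\eps)=c\int_t^{t+\eps}h(u)\,du$, and \eqref{local} is clear. In case (I),
\[
\lambda(\varphi)^{-2}\Delta(t,\eps)=2\int_t^{t+\eps}h(u)\,g_{t+\eps-u}(0)\,du-\la\mu,(g_{t+\eps}-g_t)^2\ra .
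\]
The first term is $c\,\eps^{2-\kappa}(h(t)+o(1))$, and the second is $O(\eps^2)$ by \eqref{sd2}.

In case (III) put $k_w=(g_w-g_{(w-1)^+})^2$ and $k_{w,\eps}(y)=\eps^{-\kappa}k_w(\eps^{-1/\alpha}y)$. The substitution $u=t+\eps-\eps w$ gives
\[
\frac{\Delta(t,\eps)}{b\lambda(\varphi)^2}=\int_0^{t+\eps}\!\big\la\mu,p_u*(g_{t+\eps-u}-g_{(t-u)^+})^2\big\ra\,du
=\eps^{3-\kappa}\int_0^{1+t/\eps}\!\la\mu,p_{t+\eps-\eps w}*k_{w,\eps}\ra\,dw .
\]
For fixed $w$, the s.d.\ functions $p_{t+\eps-\eps w}*k_{w,\eps}$ converge to $\lambda(k_w)p_t$ uniformly and in $L^1$. By Lemma \ref{l:transfer} the last integrand tends to $\lambda(k_w)h(t)$. By \eqref{sd2} it is at most $C_0\lambda(k_w)\le C(1+w)^{-\kappa}$, which is integrable. This proves \eqref{local}.

Thus $h$ is the same for all limit points $\mu$. By Lemma \ref{l:wiener}(b) there is only one limit point. Choose $r>0$ with $\mu(\partial B_r)=0$. Then $R^{-d}\nu(B_{rR})\to\mu(B_r)$ as $R\to\infty$, so $\nu$ has a density. \fin

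\subsection{Proof of Theorem \ref{th:ran}}

Since $\gamma>1$, we have $R^{-d}E|\bar\nu(B_R)|\le CR^{-c}$ for some $c>0$. This is summable along $R_n=e^{\sqrt n}$, and $R_{n+1}/R_n\to1$. By the Borel--Cantelli lemma and monotonicity in $R$, $\nu$ has density $\rho$ almost surely. According to the scheme, it remains to study $Z_T$.

\medskip\noindent{\it Step 1. A uniform bound for $\Xi_R$.} Let
\[
J(x)=\frac1{\Gamma(d)}\int_0^\infty s^{d-1}e^{-s}(4\pi s)^{-d/2}e^{-|x|^2/4s}\,ds .
\]
This is a bounded continuous s.d.\ probability density with Fourier transform $(1+|z|^2)^{-d}$. Let $\cW$ be the Banach space of functions $f=J*k$, $k\in L^1(\R^d)$, with norm $\|f\|_\cW=\|k\|_1$. Let $\cW_0$ be its subspace of radial functions.

The space $\cW$ contains $\cS$, and the radial functions in $C_c^\infty$ are dense in $\cW_0$. Also $\|f*k\|_\cW\le\|f\|_\cW\|k\|_1$. All derivatives of $p_u$ are integrable, because $\nabla p_u\in L^1$ and $p_u=p_{u/n}^{*n}$. Hence $p_u\in\cW_0$, and by the semigroup property $u\mapsto p_u$ is continuous from $(0,\infty)$ to $\cW_0$. For $\varphi\in\cS$ and $\eps>0$,
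\begin{equation}\label{approx}
\sup_{u\ge\eps}\|p_u*\varphi_R-\lambda(\varphi)p_u\|_\cW\le\|p_\eps*\varphi_R-\lambda(\varphi)p_\eps\|_\cW\to0\qquad\text{as }R\to\infty .
\end{equation}

The assumptions on $\nu$ and the form of $\Lambda$ give $D(rR)\le C(1+r^d)\Lambda(R)$ for $r>0$, $R\ge2$. Write $J=\int_0^\infty1_{B_r}\,m(dr)$. Then $\int(1+r^d)\,m(dr)<\infty$, since $J$ is bounded and integrable. Hence $E|\Xi_R(J(\cdot-y))|\le C$ for all $y$ and $R\ge2$. Integrating against $k(y)\,dy$ we obtain
\begin{equation}\label{bound}
E|\Xi_R(f)|\le C\|f\|_\cW,\qquad f\in\cW,\ R\ge2 .
\end{equation}
Fubini's theorem applies here because $\sup_yE\nu(y+B_1)<\infty$. By \eqref{bound}, the set of $f\in\cW_0$ for which $\Xi_R(f)$ converges in law is closed.

\medskip\noindent{\it Step 2. (F) implies \eqref{radial}.} By \eqref{factor}, the finite-dimensional distributions of $\la Z_T,\varphi\ra$ converge. By \eqref{ZT}, \eqref{approx} and \eqref{bound}, for $0<s<t$,
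\[
E\big|\la Z_T(t)-Z_T(s),\varphi\ra-\lambda(\varphi)\,\Xi_R(g_t-g_s)\big|\to0 .
\]
So $\Xi_R(f)$ converges in law for all $f$ in the linear span of the functions $g_t-g_s$, $0<s<t$.

It suffices to show that this span is dense in $\cW_0$. Its closure contains every $p_u$. Convolution with $p_\eps$ is bounded from $L^1$ to $\cW$, so by Lemma \ref{l:wiener}(a) the closure contains $p_\eps*f$ for every $f\in\cW_0$. Finally, $p_\eps*f\to f$ in $\cW$ as $\eps\to0$.

\medskip\noindent{\it Step 3. \eqref{radial} implies \eqref{limit}.} By Step 1 and linearity, the finite-dimensional distributions of $(\Xi_R(f))_{f\in\cW_0}$ converge. The limit $\Xi$ is linear in $f$ and satisfies \eqref{bound}. The process $\xi_u=\Xi(p_u)$ is continuous in $L^1$, so it has a measurable version. From
\[
\Xi_R(p_u)=u^{-\kappa}\,\frac{\Lambda(Ru^{1/\alpha})}{\Lambda(R)}\;\Xi_{Ru^{1/\alpha}}(p_1)
\]
we get $E|\xi_u|\le Cu^{H-1}$. Hence $Z$ is well defined and continuous.

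Fix $\varphi\in\cS$. The quantity $E|\la\bar\nu,\cT_s\varphi\ra|$ is bounded in $s$. For $s\ge2^\alpha$ it is at most $CF_s/s$, by \eqref{scale} and \eqref{bound} with $R=s^{1/\alpha}$ and $f=p_1*\varphi_R$. Therefore
\begin{equation}\label{small}
\limsup_{T\to\infty}E\sup_{t\le\eps}|\la Z_T(t),\varphi\ra|\le C\eps^H .
\end{equation}
For $\eps,\delta>0$ put $u_\delta=\delta\lceil u/\delta\rceil$ and $Z_T^{\eps,\delta}(t)=\int_\eps^{t\vee\eps}\Xi_R(p_{u_\delta})\,du$. As an element of $C[0,\tau]$, this is a fixed linear function of finitely many variables $\Xi_R(p_{k\delta})$. So it converges in law to the process $Z^{\eps,\delta}$ defined in the same way from $\Xi$. By \eqref{ZT} and \eqref{approx}--\eqref{small},
\[
\limsup_{T\to\infty}E\sup_{t\le\tau}\big|\la Z_T(t),\varphi\ra-\lambda(\varphi)Z_T^{\eps,\delta}(t)\big|\le C\eps^H+C\sup_{\eps\le u\le\tau}\|p_u-p_{u_\delta}\|_\cW .
\]
The same bound holds for $E\sup_{t\le\tau}|Z(t)-Z^{\eps,\delta}(t)|$. Let $\delta\to0$ and then $\eps\to0$. It follows that $\la Z_T,\varphi\ra$ converges in law in $C[0,\tau]$ to $\lambda(\varphi)Z$. The convergence is joint for finitely many $\varphi$, since $Z_T^{\eps,\delta}$ does not depend on $\varphi$. Thus $Z_T\Rightarrow_c\lambda Z$, and (a), (b) are proved.

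\medskip\noindent{\it Step 4. Part (c).} Comparing characteristic functions, we see that the limit in \eqref{limit} has the law of $\sqrt\rho X$ if and only if $Z\equiv0$. By the density statement in Step 2, this means that $\Xi=0$ on $\cW_0$. If $D(R)=o(\Lambda(R))$ and $f\in C_c^\infty$ is radial, then by dominated convergence
\[
E|\Xi_R(f)|\le\int_0^\infty|f'(r)|\,\frac{D(rR)}{\Lambda(R)}\,dr\to0 .
\]
This completes the proof. \fin

\subsection{Proof of Theorem \ref{th:qh}}

Enumerate $\Z^d$ as $j_1,j_2,\dots$ in order of non-decreasing norm, and take $S_n=\sum_{k\le n}(\theta_{j_k}-E\theta)$. The union of the first $n$ cubes lies between the centered balls of radii $(n/\lambda(B_1))^{1/d}\pm C$. So $E\nu$ has density $E\theta$, and by the strong law of large numbers $\nu$ has this density almost surely. In particular \eqref{factor} holds.

\medskip\noindent{\it Step 1. A tail bound.} We show that both (F) and the convergence in law of $S_n/\Lambda(n^{1/d})$ imply
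\begin{equation}\label{tail}
\sup_{R\ge2}R^d\,E\big[(\theta/\Lambda(R))^2\wedge1\big]<\infty .
\end{equation}

Assume (F). By \eqref{factor}, $\la Z_T(2)-Z_T(1),\varphi\ra$ converges in law. By \eqref{ZT} it equals $\sum_j(\chi_j-E\chi_j)$, with independent variables
\[
\chi_j=\frac1{\Lambda(R)}\int_{Q_j}\big((g_2-g_1)*\varphi_R\big)(x/R)\,\nu(dx).
\]
The functions $(g_2-g_1)*\varphi_R$ converge uniformly to the positive continuous function $\lambda(\varphi)(g_2-g_1)$. So for large $R$ there are at least $cR^d$ indices $j$ with
\begin{equation}\label{comp}
c\,\theta_j\le\Lambda(R)\chi_j\le C\theta_j .
\end{equation}
Let $(\theta_j',\chi_j')$ be an independent copy of $(\theta_j,\chi_j)$. By convergence in law there is $z_0>0$ such that, for $|z|\le z_0$ and large $R$,
\[
e^{-1}\le\prod_j|Ee^{iz\chi_j}|^2\le\exp\Big\{-\sum_jE\big[1-\cos z(\chi_j-\chi_j')\big]\Big\}.
\]
Taking logarithms and averaging over $z\in[0,z_0]$, we get $\sum_jE[(\chi_j-\chi_j')^2\wedge1]\le C$.

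Choose $m$ with $P(\theta\le m)\ge1/2$. If $m'$ is a large enough constant and \eqref{comp} holds, then $\chi_j-\chi_j'\ge c\theta_j/(2\Lambda(R))$ on the event $\{\theta_j'\le m,\ \theta_j>m'\}$. Hence $R^dE[(\theta/\Lambda(R))^2\wedge1;\theta>m']$ is bounded. The contribution of $\{\theta\le m'\}$ is bounded because $\Lambda(R)^2\ge cR^d$. This gives \eqref{tail}.

If instead $S_n/\Lambda(n^{1/d})$ converges, use the same argument with $R=n^{1/d}$ and $\chi_j=\theta_j/\Lambda(R)$ for the first $n$ indices. The bound extends to all $R\ge2$ by monotonicity of $\Lambda$.

\medskip\noindent{\it Step 2. Consequences of the tail bound.} From now on we may assume \eqref{tail}. It gives $E[\theta^2;\theta\le\Lambda(R)]\le C\Lambda(R)^2R^{-d}$ and $P(\theta>\Lambda(R))\le CR^{-d}$. Since $\gamma>1$,
\[
E[\theta;\theta>\Lambda(R)]\le C\sum_{k\ge0}\Lambda(2^{k+1}R)(2^kR)^{-d}\le C\Lambda(R)R^{-d}.
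\]
Let $f$ be bounded and measurable with bounded support, and put $c_j=\sup_{x\in Q_j}|f(x/R)|$. Split the contribution of each cube to $\Xi_R(f)$ according to whether $\theta_j\le\Lambda(R)$ or not, and center the two parts separately. Estimate the sum of the first parts in $L^2$, using independence, and the sum of the second parts in $L^1$. The result is
\begin{equation}\label{cells}
E|\Xi_R(f)|\le C\Big(R^{-d}\sum_jc_j^2\Big)^{1/2}+CR^{-d}\sum_jc_j,
\end{equation}
with $C$ independent of $f$ and $R$. We use this in three ways.

First, $f=1_{y+B_1}$ gives $D(R)\le C\Lambda(R)$. So Theorem \ref{th:ran} applies, and (C), (F) and \eqref{radial} are equivalent.

Second, fix $r>0$ and let $n=\lfloor R^d\lambda(B_r)\rfloor$. The symmetric difference of $B_{rR}$ and the union of the first $n$ cubes meets $O(R^{d-1})$ cubes. Hence
\begin{equation}\label{balls}
E\big|\Xi_R(1_{B_r})-S_{\lfloor R^d\lambda(B_r)\rfloor}/\Lambda(R)\big|\to0 .
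\end{equation}

Third, for Riemann integrable $f$ with bounded support,
\[
\limsup_{R\to\infty}E|\Xi_R(f)|\le C(\|f\|_2+\|f\|_1).
\]
Radial step functions and radial functions in $C_c^\infty$ approximate each other in these norms. So \eqref{radial} is equivalent to convergence in law of $\Xi_R(f)$ for all radial step functions $f$ with bounded support.

\medskip\noindent{\it Step 3. Conclusion.} If \eqref{radial} holds, then \eqref{balls} with $\lambda(B_r)=1$ shows that $S_n/\Lambda(n^{1/d})$ converges in law.

Conversely, suppose that this sequence converges to $\eta$. The norming $a_n=\Lambda(n^{1/d})$ is regularly varying with index $1/\gamma$. So the finite-dimensional distributions of $(S_{\lfloor R^dv\rfloor}/\Lambda(R))_{v\ge0}$ converge to those of a process with independent increments, whose increment over an interval of length $v$ is distributed as $v^{1/\gamma}\eta$. In particular $\eta$ is strictly $\gamma$-stable or zero. By \eqref{balls}, $\Xi_R(f)$ converges in law to $\int f\,dM$ for radial step functions. By Step 2 this extends to radial $f\in C_c^\infty$, so \eqref{radial} holds. It extends further to $f\in\cW_0$, by \eqref{bound} and the continuous inclusion $\cW\subset L^\gamma$. Thus $\xi_u=\int p_u\,dM$, and \eqref{limit} becomes \eqref{limitqh}.

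The explicit conditions in (a) are the classical criteria for sums of i.i.d.\ variables \cite[\S\S25--27, 35]{GK}. For $\theta\ge0$ and our normings they read as follows.
\begin{itemize}
\item If $a_n=\sqrt n$, then $S_n/a_n$ converges in law if and only if $E\theta^2<\infty$.
\item If $a_n=\sqrt{n\log n}$, it converges if and only if $na_n^{-2}E[\theta^2;\theta\le a_n]$ has a finite limit.
\item If $1<\gamma<2$, it converges if and only if $nP(\theta>a_n)$ has a finite limit.
\end{itemize}
In the last two situations $\eta=0$ exactly when that limit is $0$. Substituting $a_n$ gives the conditions on $c_\theta$, and Theorem \ref{th:ran}(c) gives the second assertion of (c).

In case (I), $M$ is a Gaussian white noise of intensity $\Var\theta$. By \eqref{gg},
\[
EZ(t)Z(s)=\Var\theta\cdot\lambda(g_tg_s)=K^2\Var\theta\cdot E\vartheta^H_t\vartheta^H_s,
\]
which is the first assertion of (c). \fin

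\end{document}
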